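# Models of Local Relativistic Quantum Fields with Positive Metric beyond Wick Products (in All Dimensions $d\ge3$)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a condition on truncated Wightman functions under which a local relativistic field with indefinite metric acquires a positive metric when an independent field is added to it. Every three-point function obeying the linear Wightman axioms is shown to satisfy the condition, once it is multiplied by a two-point function of smooth mass spectrum for each pair of points. This yields, in every dimension $d\ge3$, Wightman fields with positive metric and a mass gap that are neither Wick polynomials nor Wick series of generalized free fields, nor mixtures of such series. It also shows that positivity does not enlarge the Källén–Wightman domain. The vacuum of these fields is degenerate. If the cluster property is required, we obtain positivity up to any prescribed degree.

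## Introduction

In four or more space-time dimensions, the established examples of Wightman fields all come from generalized free fields, through Wick products, derivatives, sums, products and mixtures (see [Su, DR]). Examples of another kind exist if positivity is replaced by the Hilbert space structure condition of Morchio and Strocchi [MS]. Albeverio, Gottschalk and Wu obtained them from convoluted generalized white noise [AGW1, AGW2]. Their truncated functions contain an interaction vertex, and related models have nontrivial scattering [AG1]. However, no non-Gaussian model of this kind has a positive metric [AG2]. (The fields announced in [AKYY] are multiplication operators on a probability space. They commute at all separations and belong to a different setting.)

The distance between positivity and the linear axioms is already visible in the three-point function. For Wick products, this function is holomorphic when the three squared distances vary independently in a cut plane. The linear axioms give only a smaller domain, which was found by Källén and Wightman [KW]. To our knowledge, no positive theory in $d\ge4$ has been shown to have singularities in the region between the two domains.

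This paper constructs such theories. Let $T$ be any three-point function obeying the linear axioms, for example one from [AGW2]. Let $D$ be a two-point function with a smooth, compactly supported mass distribution. We prove that
$$T(x_1,x_2,x_3)\,D(x_1-x_2)\,D(x_1-x_3)\,D(x_2-x_3)$$
is the three-point function of a full sequence of tempered Wightman functions that is Poincaré invariant, local and **positive**, and has a mass gap (Theorem 4.1). The factors $D$ can be chosen so that they cancel no given singularity of $T$.

The result falls short of an interacting theory in two respects. We do not obtain a unique vacuum together with full positivity, and we make no claim about scattering.

Several ideas are borrowed. Making a sequence positive by letting its even terms grow is a classical device in the moment problem [Boa]. Yngvason developed it on the Borchers algebra, treating the spectral condition and locality separately [Y1, Y2, Y3]. The products of Wightman functionals are due to Borchers [Bo]. Section 4 rests on Dyson's wave equation argument for the Jost–Lehmann–Dyson representation [JL, Dy]. Our explicit example is singular on one of the boundary surfaces of [KW].

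Section 1 fixes the axioms and the operations on functionals. Section 2 proves a sufficient condition for positivity in terms of truncated functions. Section 3 introduces the three-point functions and the field that will be added. Section 4 verifies the condition for these models.

## 1. Linear axioms, positivity and products of functionals

Throughout, $d\ge3$ and $x^2=(x^0)^2-|\vec x|^2$. We write $V^+$ for the open forward cone, $\bar V_m^+=\{p:p^2\ge m^2,\ p^0\ge0\}$, and $\mathcal T^\pm=\mathbb R^d\pm iV^+$.

The Borchers algebra consists of the finite sequences $F=(F_0,F_1,\dots)$ with $F_n\in\mathcal S(\mathbb R^{dn})$. Its product is $\otimes$, and its involution is $F_n^*(x_1,\dots,x_n)=\overline{F_n(x_n,\dots,x_1)}$. A functional is a sequence $W=(W_n)$, with $W(F)=\sum_nW_n(F_n)$. We also write $W_n$ for the functional with this single component.

**Axiom I** (Temperedness). $W_n\in\mathcal S'(\mathbb R^{dn})$.

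**Axiom II** (Invariance). $W_n$ is invariant under the proper orthochronous Poincaré group.

**Axiom III** (Spectral condition). $W_n=\int e^{-i\sum_jq_j\cdot(x_j-x_{j+1})}w_n(q)\,dq$, where $w_n$ is supported in $(\bar V_0^+)^{n-1}$.

**Axiom IV** (Locality). $W_n$ is symmetric in $x_j,x_{j+1}$ where $(x_j-x_{j+1})^2<0$.

These four axioms and the hermiticity condition $W(F^*)=\overline{W(F)}$ are the *linear axioms*. We say that $W$ has *mass gap* $m$ if each $q_j$ is confined to $\{0\}\cup\bar V_m^+$. We also consider the following properties.

**Axiom V** (Hilbert space structure condition). There are Hilbert seminorms $p_n$ with $|W_{a+b}(F^*\otimes G)|\le p_a(F)p_b(G)$.

**Positivity.** $W(F^*\otimes F)\ge0$ for all $F$.

**Cluster property.** $W(F\otimes G')\to W(F)W(G)$ for translates $G'$ of $G$ that move to infinity in a spacelike direction.

A *Wightman functional* is a positive functional with $W_0=1$ that obeys the linear axioms. By the reconstruction theorem [SW], it defines a local covariant field on a Hilbert space. In particular it has a *vector functional*: a Hilbert space valued functional $\Psi$ with $W(F^*\otimes G)=(\Psi(F),\Psi(G))$. The cluster property is equivalent to uniqueness of the vacuum.

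For scalar or vector valued functionals, and $z,\gamma_n\in\mathbb R$, put
$$(U\star V)_n(x)=\sum_{S\subset\{1,\dots,n\}}U_{|S|}(x_S)\otimes V_{n-|S|}(x_{S^c}),\qquad (z\cdot U)_n=z^nU_n,\qquad U^\gamma_n=\gamma_nU_n .$$
The variables in $x_S$ keep their order. These operations preserve the linear axioms and the mass gap.

The product $\star$ describes a sum of independent fields [Bo]. If $W$ and $W'$ have vector functionals $\Psi$ and $\Psi'$, then $W\star W'$ has the vector functional $\Psi\star\Psi'$, and so it is positive. The truncated functions are given by $W=\exp_\star W^T$, and they add under $\star$.

For scalar $U$, let $F_U$ be obtained from $F$ by integrating a subset of the variables against $U$ and summing over all subsets. Then $F_U$ lies in the Borchers algebra, and
$$(U\star V)(F)=V(F_U).$$

Finally, we recall some facts about three-point functions [SW]. Axioms I and III say that $T(x_1,x_2,x_3)$ is the boundary value of a function holomorphic in the tube $x_1-x_2,\ x_2-x_3\in\mathcal T^-$. This function is bounded by powers of the differences and of the inverse distance to the boundary. By Axiom II it depends only on
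$$Z_{ij}=-(x_i-x_j)^2\in\mathcal C:=\mathbb C\setminus(-\infty,0].$$
For $\zeta\in\mathcal T^\pm$ one has $\operatorname{Re}\sqrt{-\zeta^2}\ge\sqrt{(\operatorname{Im}\zeta)^2}$.

Fix $m>0$ and a real $\sigma\in C_c^\infty((m^2,\infty))$. Put
$$\Delta_\mu(x)=\int\theta(k^0)\delta(k^2-\mu)e^{-ik\cdot x}dk,\qquad D=\int\sigma(\mu)\Delta_\mu\,d\mu ,$$
and define
$$T^D=T\cdot D(x_1-x_2)\,D(x_1-x_3)\,D(x_2-x_3)\tag{1.1}$$
by multiplying the holomorphic functions. If $T$ obeys the linear axioms, so does $T^D$ [Bo], and $T^D$ has mass gap $m$.

## 2. A sufficient positivity condition for truncated Wightman functions

In this section $W^B$ is the Wightman functional of a field $B$ with the cluster property. Let $\Psi$ be its vector functional, with values in $\mathcal H$, and let $\Omega=\Psi_0$. Set
$$\Xi=(W^B)^{-1}\star\Psi,\qquad (W^B)^{-1}=\sum_{j\ge0}(1-W^B)^{\star j}.$$
Then $\Xi_0=\Omega$, and $\Xi_n\perp\Omega$ for $n\ge1$.

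**Definition 2.1.** A sequence $(T_n)_{n\ge1}$ obeying the linear axioms is *dominated by $B$* if, for all $a,b\ge1$,
$$|T_{a+b}(F^*\otimes G)|\le C_{ab}\,\|\Xi_a(F)\|\,\|\Xi_b(G)\|.\tag{2.1}$$

**Theorem 2.2.** *Let $(T_n)$ be dominated by $B$, and let $X$ be the functional with truncated functions $T_n$.*

*(a) There are a Wightman functional $A$ and positive numbers $\gamma_n$, with $\gamma_0=1$, such that $X\star A^\gamma$ is a Wightman functional. Moreover, $X$ is the difference of two positive functionals obeying the linear axioms.*

*(b) For every $N$ there is a Wightman functional $A$ such that $W=X\star A$ obeys the linear axioms, Axiom V and the cluster property, and $W(F^*\otimes F)\ge0$ for all $F$ of degree at most $N$.*

*In both parts, $A$ has the mass gap of $W^B$, and its odd components vanish if those of $W^B$ do.*

We first prove two lemmas. By (2.1) there are bounded operators $K_{ab}$ on $\mathcal H$ with
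$$T_{a+b}(F^*\otimes G)=(\Xi_a(F),K_{ab}\Xi_b(G)).$$
For $\mathbf a=(a_1,\dots,a_k)$ with all $a_i\ge1$, write $\Xi_{\mathbf a}=\Xi_{a_1}\star\dots\star\Xi_{a_k}$. Similarly, write $K_{\mathbf{ab}}=K_{a_1b_1}\otimes\dots\otimes K_{a_kb_k}$.

**Lemma 2.3.** *If $A$ has the vector functional $\Phi$, then*
$$(X\star A^\gamma)(F^*\otimes G)=\sum_{k\ge0}\frac1{k!}\sum_{\mathbf a,\mathbf b}\sum_{r,s\ge0}\gamma_{r+s}\Big((\Xi_{\mathbf a}\star\Phi_r)(F_X),\,(K_{\mathbf{ab}}\otimes1)(\Xi_{\mathbf b}\star\Phi_s)(G_X)\Big),\tag{2.2}$$
*where $\mathbf a$ and $\mathbf b$ have length $k$.*

**Proof.** A term on the left assigns some variables to $A^\gamma$, say $r$ from $F^*$ and $s$ from $G$. It partitions the other variables into blocks, each carrying a $T_n$.

Summing over the blocks that contain only variables of $G$ replaces $G$ by $G_X$. By hermiticity, the blocks that contain only variables of $F^*$ replace $F$ by $F_X$.

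Each of the remaining $k$ blocks has $a_i\ge1$ variables on the left and $b_i\ge1$ on the right, and is represented by $K_{a_ib_i}$. Numbering these blocks counts each term $k!$ times. ∎

**Lemma 2.4.** *There is a Wightman functional $A$, with vector functional $\Phi$, such that*
$$\|(\Xi_{\mathbf a}\star\Phi_r)(F)\|\le C_{\mathbf a,r}\|\Phi(F)\|$$
*for all $\mathbf a$, $r$ and all $F\in\mathcal S(\mathbb R^{dn})$ with $n=a_1+\dots+a_k+r$.*

**Proof.** The functional $M=\int_0^1z\cdot W^B\,dz$ is a Wightman functional. Define
$$A=\lim_{l\to\infty}(2^{-1}\cdot M)\star\dots\star(2^{-l}\cdot M).$$
The limit exists, with truncated functions $A_n^T=M_n^T/(2^n-1)$, and it is a Wightman functional. For every $l$ it satisfies
$$A=(2^{-1}\cdot M)\star\dots\star(2^{-l}\cdot M)\star(2^{-l}\cdot A).$$
Hence
$$\|\Phi(F)\|^2=\int_{[0,1]^l}\big\|\big((2^{-1}z_1\cdot\Psi)\star\dots\star(2^{-l}z_l\cdot\Psi)\star(2^{-l}\cdot\Phi)\big)(F)\big\|^2dz .$$

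The vector under the integral is a polynomial in $z$ of degree at most $n$. Each coefficient of such a polynomial is bounded by a constant times its $L^2$ norm. The coefficient of $z_1^{n_1}\cdots z_l^{n_l}$ is a positive multiple of $(\Psi_{n_1}\star\dots\star\Psi_{n_l}\star\Phi_r)(F)$, where $r=n-\sum n_i$. So all these vectors are bounded by $C\|\Phi(F)\|$.

Since $W^B_j=(\Omega,\Psi_j)$, the vector $(\Xi_{\mathbf a}\star\Phi_r)(F)$ is a finite linear combination of these vectors, with some tensor factors paired with $\Omega$. ∎

**Proof of Theorem 2.2.** The linear axioms, and the assertions about the mass gap and the odd components, follow from Section 1 for the functionals defined below.

(a) Take $A$ from Lemma 2.4. Given $F$, put $y_n=\|\Phi((F_X)_n)\|$, and consider (2.2) with $G=F$.

The terms with $k=0$ and $r=s$ give $\sum_n\gamma_{2n}y_n^2$. Consider any other term, involving the components of $F_X$ of degrees $j$ and $n$. It has $r+s<2\max(j,n)$. By Lemma 2.4,
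$$(X\star A^\gamma)(F^*\otimes F)\ge\sum_n\gamma_{2n}y_n^2-\sum_{j,n}\beta_{jn}y_jy_n .$$
Here $\beta_{00}=0$, and $\beta_{jn}$ is a linear combination, with nonnegative coefficients, of the $\gamma_l$ with $l<2\max(j,n)$.

Evaluate the $\beta_{jn}$ with $\gamma_0=2$, so that the bound holds for $\gamma_0=1$ as well. Put $\gamma_l=1$ for odd $l$, and define recursively
$$\gamma_{2n}=1+\beta_{nn}+2^{n-1}\sum_{j<n}(\beta_{jn}+\beta_{nj})^2,\qquad n\ge1 .$$
For $j<n$,
$$(\beta_{jn}+\beta_{nj})y_jy_n\le2^{-n-1}y_j^2+2^{n-1}(\beta_{jn}+\beta_{nj})^2y_n^2 .$$
It follows that $(X\star A^\gamma)(F^*\otimes F)\ge\frac12\sum_ny_n^2$, both for $\gamma_0=1$ and for $\gamma_0=2$. The difference of these two functionals is $X$.

(b) Let $J=N^2$, and let $g_1,\dots,g_J$ take each of the values $1,\dots,N$ exactly $N$ times. Put
$$\Gamma=(g_1\cdot\Xi)\star\dots\star(g_J\cdot\Xi),\qquad |G|^2=|G_0|^2+\sum_{k\ge1}\sum_{\mathbf a}\|\Xi_{\mathbf a}(G)\|^2 .$$
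We claim that
$$|G|\le C\|\Gamma(G)\|\quad\text{if }\deg G\le N.\tag{2.3}$$

To see this, project $\Gamma(G)$ onto the subspace of $\mathcal H^{\otimes J}$ in which the factors $c_1,\dots,c_k$ are orthogonal to $\Omega$ and all other factors equal $\Omega$. Up to the order of the factors, the result is
$$\sum_{\mathbf a}g_{c_1}^{a_1}\cdots g_{c_k}^{a_k}\,\Xi_{\mathbf a}(G).$$
Only $k\le N$ and $1\le a_i\le N$ occur. By choosing the $c_i$, we can make $(g_{c_1},\dots,g_{c_k})$ any point of $\{1,\dots,N\}^k$. Inverting a Vandermonde matrix in each variable gives (2.3).

For $\lambda\ge1$ take $A=(\lambda g_1\cdot W^B)\star\dots\star(\lambda g_J\cdot W^B)$. Since $\Psi=W^B\star\Xi$, this functional has the vector functional $A\star(\lambda\cdot\Gamma)$. With $W=X\star A$, formula (2.2) becomes
$$W(F^*\otimes G)=\sum_{k\ge0}\frac1{k!}\sum_{\mathbf a,\mathbf b}\Big((\Xi_{\mathbf a}\star(\lambda\cdot\Gamma))(F_W),\,(K_{\mathbf{ab}}\otimes1)(\Xi_{\mathbf b}\star(\lambda\cdot\Gamma))(G_W)\Big).\tag{2.4}$$

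Let $G=F$ have degree at most $N$, and put $\tilde F_n=\lambda^n(F_W)_n$. The term $k=0$ is $\|\Gamma(\tilde F)\|^2$. The other terms are together at most $C\lambda^{-2}|\tilde F|^2$, with $C$ independent of $\lambda$. By (2.3), the sum is nonnegative for large $\lambda$.

Next, (2.4) gives $|W_{a+b}(F^*\otimes G)|\le C'_{ab}|F_W|\,|G_W|$ for $F$ and $G$ of degrees $a$ and $b$. So Axiom V holds with
$$p_a(F)=\max\{1,C'_{ab},C'_{ba}:b\le a\}\,|F_W| .$$

Finally, translating $G$ acts on the second vector in (2.4) by a tensor power of the translation operator of $B$. At spacelike infinity this operator converges weakly to the projection onto $\Omega\otimes\dots\otimes\Omega$. Only the term $k=0$ survives, and its limit is $\overline{(F_W)_0}\,(G_W)_0=W(F^*)W(G)$. ∎

## 3. The models

### 3.1 Three-point functions

The truncated three-point functions of the scalar models of [AGW2, Theorem 3.1] obey the linear axioms, so the results below apply to them. To separate our fields from the known ones, we also need an explicit example with a singularity that Wick products cannot have.

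**Definition 3.1.** A three-point function is *of Wick type* if, as a function of $(Z_{12},Z_{13},Z_{23})$, it extends holomorphically to $\mathcal C^3$.

Scalar Wick polynomials in generalized free fields of any spin, and in their derivatives, have this property. Indeed, Wick's theorem writes the three-point function as a finite sum of polynomials in $x$ times functions holomorphic on $\mathcal C^3$. Averaging over rotations at Euclidean points turns the polynomials into polynomials in the $Z_{ij}$.

The property also holds for infinite series and their mixtures. By a *Wick series* we mean a Wightman field
$$\sum_{n\ge0}\int h_n(\mu_1,\dots,\mu_n):\!\psi_{\mu_1}\cdots\psi_{\mu_n}\!:\,.$$
Here the $h_n$ are symmetric, and the $\psi_\mu$ form a direct integral of independent scalar free fields of squared mass $\mu$, with any multiplicities (cf. [DR]).

**Lemma 3.2.** *If a Wightman functional belongs to a Wick series, or is an integral of such functionals with respect to a probability measure, then its three-point function is of Wick type.*

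**Proof.** The continuation of $\Delta_\mu$ is
$$\Delta(Z;\mu)=\int\theta(k^0)\delta(k^2-\mu)e^{-k^0\sqrt Z}dk .$$
Thus $|\Delta(Z;\mu)|\le\Delta(r^2;\mu)$ if $0<r\le\operatorname{Re}\sqrt Z$. Also, $r^{d-2}\Delta(r^2;\mu)$ is nonincreasing in $r$.

Put $v_n(r)^2=n!\int|h_n|^2\prod_i\Delta(r^2;\mu_i)$. The two-point function at spacelike distance $r$ is $w(r)=\sum_nv_n(r)^2$. The monotonicity gives $v_n(r)^2\le4^{-n}w(r/4)$.

In the three-point function, the term with $a,b,c$ lines between the three pairs of points has the coefficient
$$\frac{(a+b)!\,(b+c)!\,(c+a)!}{a!\,b!\,c!}.$$
Suppose $\operatorname{Re}\sqrt{Z_{ij}}\ge r$ for all pairs. By the Cauchy–Schwarz inequality and $\binom{a+b}{a}\le2^{a+b}$, this term is at most $2^{a+b+c}v_{a+b}v_{b+c}v_{c+a}$. So the series converges locally uniformly on $\mathcal C^3$, and is bounded there by $Cw(r/4)^{3/2}$.

For a mixture, note that $w(r)=W_2(f^*\otimes f)$ for any Schwartz function $f$ whose Fourier transform equals $e^{-rp^0/2}$ on $\bar V_0^+$. By positivity, $w(r)^2\le W_4(f^*\otimes f\otimes f^*\otimes f)$. The bound is therefore integrable over the mixture. ∎

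Now define, with principal logarithms,
$$L=\log(1+Z_{13})+\log(1+Z_{23})-\log Z_{12},\qquad Q=(1+Z_{13})(1+Z_{23})-Z_{12},\qquad H=L/Q .$$
The function $H$ is meromorphic on $\mathcal C^3$ and symmetric in the points $1$ and $2$. Let $H_{\rm s}$ be the sum of the three functions obtained by letting each point in turn play the role of the point $3$.

**Proposition 3.3.** *The boundary value $T$ of $H_{\rm s}$ obeys the linear axioms, and $H_{\rm s}$ has a pole in $\mathcal C^3$.*

**Proof.** Since $Q=Z_{12}(e^L-1)$, the function $H$ is holomorphic except where $L\in2\pi i\mathbb Z\setminus\{0\}$. Put $x=x_1-x_3$, $y=x_2-x_3$ and $y'=y/y^2$. Then
$$Q=1-2x\cdot y+x^2y^2=y^2\,(x-y')^2 ,$$
and the inversion $y\mapsto y'$ exchanges $\mathcal T^+$ and $\mathcal T^-$.

We show that $H$ is holomorphic in all six permuted tubes.

- If the point $3$ comes first or last, then $x$ and $y$ lie in the same tube. Then $x-y'$ lies in that tube too, and $Q\ne0$.
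- If the point $3$ is in the middle, then $x$ and $y'$ lie in the same tube. The set where $Q=0$ is connected, because moving $x$ along the segment to $y'$ contracts it onto the diagonal. On this set, $L$ is continuous with values in $2\pi i\mathbb Z$. At $x=y'=\pm(i,\vec0)$ we have $Z_{13}=Z_{23}=1$ and $Z_{12}=4$, so $L=0$. Hence $L=0$ on the whole set.

In the tubes, $|Z_{ij}|$ and $|1+Z_{ij}|$ are at least $(\operatorname{Im}(x_i-x_j))^2$. So $QH=L$ has polynomial bounds. For any polynomial $Q\neq0$ and holomorphic $f$, Malgrange's division inequality states that
$$|f(z)|\le C\epsilon^{-\deg Q}\sup_{|z'-z|\le\epsilon}|Qf|(z') .$$
Thus $H$ has polynomial bounds too. This gives Axioms I and III. Axiom II is clear, and hermiticity follows from $H_{\rm s}(\bar Z)=\overline{H_{\rm s}(Z)}$.

For locality, let two adjacent points have a real spacelike difference, and let their differences from the remaining point lie in a tube. If these are the points $1,2$, then $x$ and $y$ lie in the same tube. If they are $2,3$, then $y'$ is real and $x$ lies in a tube. The pair $1,3$ is analogous. In each case $Q\ne0$, so $H$ is holomorphic near the configuration. The boundary values from the two adjacent tubes therefore agree, which is Axiom IV.

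Finally let $\omega=e^{2\pi i/3}$, $Z_{13}=Z_{23}=\omega-1$ and $Z_{12}=\bar\omega$. Then $Q=0$ and $L=2\pi i$, while the denominators of the other two terms of $H_{\rm s}$ equal $2$. So $H_{\rm s}$ is unbounded near this point of $\mathcal C^3$. ∎

### 3.2 The added field

Let $\sigma_\alpha$ run through the Faber–Schauder functions on $[m^2,\infty)$. Each is a hat function of height $1$, with a level $j_\alpha\ge0$, half-width $2^{-j_\alpha}$ and centre $\mu_\alpha$. At level $0$ the centres are $m^2+1,m^2+2,\dots$. At level $j\ge1$ they are $m^2$ plus the positive odd multiples of $2^{-j}$.

Fix $\nu\in\mathbb N$ and put $c_\alpha^2=2^{-j_\alpha}(1+\mu_\alpha)^{\nu+1}$. Then
$$\sum_\alpha c_\alpha^2\sigma_\alpha(\mu)\le C(1+\mu)^{\nu+1}.\tag{3.1}$$

Suppose that $\rho\in C^2(\mathbb R)$ vanishes for $\mu\le m^2$, and that $|\rho^{(j)}(\mu)|\le\kappa(1+\mu)^\nu$ for $j\le2$. Its Faber–Schauder coefficients are values or second differences of $\rho$, so $|a_\alpha|\le C\kappa\,4^{-j_\alpha}(1+\mu_\alpha)^\nu$. Level $j$ has at most $2^j$ centres per unit interval. Therefore
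$$\rho=\sum_\alpha a_\alpha\sigma_\alpha,\qquad\sum_\alpha|a_\alpha|^2c_\alpha^{-4}\le C\kappa^2 .\tag{3.2}$$

On one Fock space take independent generalized free fields $B_0$, $\psi_\alpha$ and $Y_\alpha$, with the following two-point functions:
$$B_0:\ \int_{\bar V_{m/4}^+}(1+p^2)^{2\nu+d}e^{-ip\cdot x}dp,\qquad \psi_\alpha:\ D_\alpha=\int\sigma_\alpha\Delta_\mu\,d\mu,\qquad Y_\alpha:\ \int_{\bar V_{m/4}^+}e^{-ip\cdot x}dp .$$
Define
$$B=B_0+\sum_\alpha c_\alpha\,\psi_\alpha Y_\alpha .\tag{3.3}$$
For $g\in\mathcal S(\mathbb R^d)$ and $F\in\mathcal S(\mathbb R^{2d})$, write $\hat g(P)=\int g(x)e^{iP\cdot x}dx$ and
$$J_\alpha F(p,p')=\tfrac12\int F(x,y)D_\alpha(x-y)\big(e^{ip\cdot x+ip'\cdot y}+e^{ip'\cdot x+ip\cdot y}\big)dx\,dy .$$

**Lemma 3.4.** *The field $B$ defines a Wightman functional with mass gap $m/4$, the cluster property, and vanishing odd components. Moreover,*
$$\|\Xi_1(g)\|^2\ge\int_{\bar V_{m/4}^+}(1+P^2)^{2\nu+d}|\hat g(P)|^2dP,\qquad
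\|\Xi_2(F)\|^2\ge2\sum_\alpha c_\alpha^4\int_{(\bar V_{m/4}^+)^2}|J_\alpha F|^2dp\,dp'.\tag{3.4}$$

**Proof.** The Wightman functions of the partial sums in (3.3) are built from pairings of $B_0$ and from closed cycles. A cycle of length $2l$ carries a single index $\alpha$, the factor $c_\alpha^{2l}$, and $l$ lines of each of $\psi_\alpha$ and $Y_\alpha$.

In the tube, $|D_\alpha(\zeta)|\le D_\alpha(i\operatorname{Im}\zeta)$. By (3.1), the sums over $\alpha$ therefore converge locally uniformly, with polynomial bounds. The same holds for the mixed functions of two partial sums. So the vectors $\Psi(F)$ converge in Fock space, and the axioms pass to the limit. The mass gap and the cluster property are those of the Fock space. The symmetry $B_0\to-B_0$, $Y_\alpha\to-Y_\alpha$ removes the odd components.

We have $\Xi_1=\Psi_1$ and $\Xi_2=\Psi_2-W_2^B\,\Omega$. The first inequality retains only the component with one $B_0$ quantum. For the second, the component of $B(x)B(y)\Omega$ with two $Y_\alpha$ quanta and no others is
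$$c_\alpha^2D_\alpha(x-y):\!Y_\alpha(x)Y_\alpha(y)\!:\Omega .$$
These components are orthogonal to each other and to $\Omega$. ∎

## 4. Verification of the positivity condition for the models

We now prove the main result.

**Theorem 4.1.** *Let $d\ge3$. Let $T$ be any three-point function obeying the linear axioms, and define $T^D$ by (1.1).*

*(i) There is a Wightman functional $W$, with positive metric and mass gap $m/4$, such that $W_1=0$ and $W_3=T^D$.*

*(ii) For every $N$ there is a functional with $W_0=1$, $W_1=0$ and $W_3=T^D$ that obeys Axioms I–V, hermiticity and the cluster property, has mass gap $m/4$, and is positive up to degree $N$.*

*(iii) The functional whose only truncated function is $T^D$ is the difference of two positive functionals obeying the linear axioms.*

**Corollary 4.2.** *Let $d\ge3$.*

*(a) There is a Wightman functional with a mass gap whose three-point function has a pole in $\mathcal C^3$. It does not belong to a Wick polynomial or a Wick series of generalized free fields, and it is not a mixture of Wick series.*

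*(b) Consider a path in $\mathcal C^3$ that starts in the image of the tube. Suppose the three-point function of every Wightman functional with a mass gap continues analytically along it. Then so does every three-point function obeying the linear axioms.*

**Proof of Corollary 4.2.** The function $\Delta(Z;\mu)$ is a constant times $(\mu/Z)^{(d-2)/4}K_{d/2-1}(\sqrt{\mu Z})$. This Bessel function has no zeros in the right half-plane. So, given a compact subset of $\mathcal C$, we can concentrate $\sigma\ge0$ near one value of $\mu$ and obtain a $D$ with no zeros on that subset.

For (a), apply Theorem 4.1(i) to the function $T$ of Proposition 3.3, with $D$ nonzero at $\bar\omega$ and $\omega-1$. The image of the tube contains an open subset of $\mathcal C^3$. By the identity theorem, $W_3$ is not of Wick type. The claim now follows from Section 3.1.

For (b), choose $D$ without zeros on the three coordinate projections of the path, and divide $T^D$ by its three factors $D$. ∎

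The proof of Theorem 4.1 has two steps. First we write $T^D$ as a superposition of terms in which $x_2$ and $x_3$ exchange one line and emit one quantum each. This is the structure of the vectors in Lemma 3.4, and the second step compares the two.

### 4.1 An integral representation

We use the following form of Ásgeirsson's lemma [As, Wi]. If a smooth solution of the wave equation in $(t,y)$ vanishes with all its derivatives on the segment $\{|t|<r,\ y=y_0\}$, then it vanishes on the double cone $\{|t|+|y-y_0|<r\}$.

**Proposition 4.3.** *There are $\nu\in\mathbb N$ and a measurable function $\rho(p,p',\mu)$ such that*
$$T^D(x_1,x_2,x_3)=\int\rho(p,p',\mu)\,e^{-i(p+p')\cdot x_1+ip\cdot x_2+ip'\cdot x_3}\,\Delta_\mu(x_2-x_3)\,dp\,dp'\,d\mu .\tag{4.1}$$
*The function $\rho$ is symmetric in $p,p'$ and smooth in $\mu$. It vanishes unless $p,p'\in\bar V_{m/4}^+$ and $\mu\ge m^2$. It satisfies*
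$$|\partial_\mu^j\rho|\le C\,(1+(p+p')^2)^\nu(1+\mu)^\nu,\qquad j\le2 .\tag{4.2}$$

**Proof.** Write $\tilde\sigma(k)=\theta(k^0)\sigma(k^2)$. This function is smooth, and its derivatives are polynomially bounded.

*Step 1: two of the three factors.* Write
$$T=\int\tau(P,k)\,e^{-iP\cdot(x_1-x_2)-ik\cdot(x_2-x_3)}dP\,dk ,$$
where $\tau$ is supported in $\bar V_0^+\times\bar V_0^+$. The corresponding kernel of $\tilde T=T\,D(x_1-x_2)D(x_1-x_3)$ is the smooth, Lorentz invariant function
$$t(P,k)=\big\langle\tau(P',k'),\ \tilde\sigma(k-k')\,\tilde\sigma(P-P'-k+k')\big\rangle .$$
It vanishes unless $P\in\bar V_{2m}^+$. We may therefore take $P=(E,\vec0)$ with $E\ge2m$. Put $\delta=m^2/(2E)$, so that $\delta\le E/8$.

Insert a cutoff that vanishes for $P'^0\le-1$ and equals $1$ near $P'^0\ge0$. Both arguments of $\tilde\sigma$ are then bounded by $C(1+E)$. Since $\tau$ is tempered, there is an $n_0$, independent of the multi-index $\beta$, such that
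$$|\partial_k^\beta t(P,k)|\le C_\beta(1+E)^{n_0+|\beta|}(1+|k|)^{n_0}.\tag{4.3}$$

On the support of $t$ we have $k=k'+l$, with $k'\in\bar V_0^+$, $l\in\bar V_m^+$ and $l^0\le E$. Hence
$$k\in\bar V_m^+,\qquad k^0-|\vec k|\ge\delta .\tag{4.4}$$

Put $f(q)=t(P,P/2+q)$ and $c(q)=f(q)-f(-q)$. By (4.4), $c$ vanishes on the open set
$$O=\{q:\ |\vec q\,|>a+|q^0|\},\qquad a=E/2-\delta .$$

The function $\tilde T$ is still local in $x_2,x_3$. Indeed, for $x_1$ in the tube, the two factors $D$ form a smooth multiplier that is symmetric in $x_2,x_3$. Therefore
$$\check c(\xi)=\int c(q)e^{-iq\cdot\xi}dq$$
is supported in $\{\xi^2\ge0\}$.

*Step 2: the wave equation.* Choose a smooth $\chi$ with $\chi=1$ on $[-1,\infty)$ and $\chi=0$ on $(-\infty,-2]$. Following Dyson, define for $\lambda\in\mathbb R$
$$U(q,\lambda)=(2\pi)^{-d}\big\langle\check c(\xi),\ \cos(\lambda\sqrt{\xi^2})\,\chi((1+\lambda^2)\xi^2)\,e^{iq\cdot\xi}\big\rangle .$$
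All derivatives of the test function are polynomially bounded in $(\xi,q,\lambda)$.

By (4.3) there is an $n_1$ such that, for every $n$,
$$(1+|\xi|^2)^n\check c=(1-\nabla_\xi^2)^{n_1}b_n ,$$
where $b_n$ is a function bounded by a polynomial in $E$, and $\nabla_\xi^2$ is the Euclidean Laplacian. Taking $n$ large shows that $U$ is well defined and smooth. Each of its derivatives is polynomially bounded in $(E,q,\lambda)$.

The cutoff equals $1$ near the support of $\check c$. Hence $U(q,0)=c(q)$ and
$$\Box U:=(\partial_{q^0}^2-\nabla_{\vec q}^2-\partial_\lambda^2)U=0 .$$
Also, $U$ is odd in $q$ and even in $\lambda$.

Both $U$ and $\partial_\lambda U$ vanish on $O\times\{0\}$. By the equation, all derivatives of $U$ vanish there. Apply Ásgeirsson's lemma to the segments
$$|q^0|<r-a,\qquad\vec q=r\vec e,\qquad\lambda=0,$$
where $|\vec e\,|=1$. As $r\to\infty$, their double cones exhaust the set $\{|q^0|<\vec e\cdot\vec q-a\}$. So
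$$U=0\quad\text{on }O\times\mathbb R.\tag{4.5}$$

*Step 3: splitting the commutator.* Fix a smooth $\Theta_1$ with $\Theta_1(s)=0$ for $s\le-\frac14$ and $\Theta_1(s)+\Theta_1(-s)=1$. Let $\Theta(q)=\Theta_1(q^0/\delta)$, and put
$$R=\Box(\Theta U)=\Theta''U+2\Theta'\partial_{q^0}U,\qquad h(q)=f(q)-\Theta c(q)=(1-\Theta)f(q)+\Theta f(-q).$$
Both functions are even in $q$, and $R$ is even in $\lambda$. Their derivatives are polynomially bounded in $(E,q,\lambda)$, since $1/\delta=2E/m^2$.

We claim that $P/2\pm q\in\bar V_{m/4}^+$ on the supports of $R$ and $h$.

On the support of $R$, (4.5) gives $|q^0|\le\delta/4$ and $|\vec q\,|\le E/2-3\delta/4$. Hence
$$(P/2\pm q)^2\ge\frac\delta2\Big(\frac E2-\frac\delta4\Big)\ge\frac{m^2}{16}.$$

On the support of $(1-\Theta)f$, we have $P/2+q\in\bar V_m^+$ and $q^0\le\delta/4$. Hence
$$(P/2-q)^2=(P/2+q)^2-2Eq^0\ge\tfrac34m^2 .$$
The other term of $h$ is the reflection of this one. All the energies involved are positive, so the claim follows.

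Let $G$ be the retarded fundamental solution of $\Box$. Since $\Theta U$ vanishes for $q^0<-\delta/4$, we have $\Theta U=G*R$. Therefore
$$f(q)=(G*R)(q,0)+h(q).\tag{4.6}$$

*Step 4: the third factor.* Multiplication by $D(x_2-x_3)$ convolves $f$ with $\tilde\sigma$. By (4.6),
$$(f*\tilde\sigma)(q)=\int s_u(q-u)\,du,\qquad s_u(k)=\big\langle G(l,\lambda),\ \tilde\sigma(k-l)R(u,\lambda)\big\rangle+h(u)\tilde\sigma(k).$$
The pairing involves only the compact set $|(\vec l,\lambda)|\le l^0\le k^0$.

The distribution $G$ is invariant under Lorentz transformations of $l$. So, for fixed $u$, the function $s_u$ is smooth, Lorentz invariant and supported in $\bar V_m^+$. Hence
$$s_u(k)=\theta(k^0)\rho(u,k^2),\qquad\rho(u,\mu)=s_u(\sqrt\mu,\vec0).$$
The function $\rho$ is even in $u$, and it vanishes unless $P/2\pm u\in\bar V_{m/4}^+$. In particular $|u|\le E$ on its support. Since $G$ is tempered, $\rho$ and its first two $\mu$-derivatives are polynomially bounded in $(E,\mu)$.

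For general $P$, define $\rho$ by the pure boost from the rest frame. With $p=P/2-u$ and $p'=P/2+u$, we have $dP\,du=dp\,dp'$. Fourier transformation now gives (4.1) and (4.2). ∎

### 4.2 Proof of Theorem 4.1

Take $\nu$ from Proposition 4.3, and let $B$ be the field (3.3) for this $\nu$. Put $P=p+p'$. By (4.2) and (3.2),
$$\rho(p,p',\cdot)=\sum_\alpha a_\alpha(p,p')\sigma_\alpha,\qquad\sum_\alpha|a_\alpha(p,p')|^2c_\alpha^{-4}\le C(1+P^2)^{2\nu}.$$
The coefficients $a_\alpha$ are symmetric in $p,p'$. So (4.1) gives, for $g\in\mathcal S(\mathbb R^d)$ and $F\in\mathcal S(\mathbb R^{2d})$,
$$T^D(g^*\otimes F)=\int_{(\bar V_{m/4}^+)^2}\overline{\hat g(P)}\,\sum_\alpha a_\alpha(p,p')\,J_\alpha F(p,p')\,dp\,dp' .$$
The sum may be exchanged with the integrals. Its partial sums are polynomially bounded, and the Fourier transform of $F$ at $(p-k,p'+k)$ decreases rapidly in all of $p,p',k\in\bar V_0^+$.

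For fixed $P$, the variable $p$ ranges over a double cone of volume at most $C(P^2)^{d/2}$. The Cauchy–Schwarz inequality and (3.4) yield
$$|T^D(g^*\otimes F)|^2\le C\int_{\bar V_{m/4}^+}(1+P^2)^{2\nu+d}|\hat g|^2dP\ \sum_\alpha c_\alpha^4\int|J_\alpha F|^2dp\,dp'\le C\,\|\Xi_1(g)\|^2\,\|\Xi_2(F)\|^2 .$$
This is (2.1) for $(a,b)=(1,2)$. The case $(2,1)$ follows by hermiticity.

Thus the sequence with $T_3=T^D$, and $T_n=0$ for $n\ne3$, is dominated by $B$, and Theorem 2.2 applies. The odd components of $A$ vanish, and $X_1=X_2=0$. Hence both $X\star A^\gamma$ and $X\star A$ have one-point function $0$ and three-point function $T^D$. All factors have mass gap $m/4$. Part (a) of Theorem 2.2 gives (i) and (iii), and part (b) gives (ii). ∎

**Remark 4.4.** The functional in (i) averages over the amplitude of the added field, and this makes its vacuum degenerate. Every Wightman functional is an integral of extremal ones [BY, He]. By Lemma 3.2, the extremal components of the functional in Corollary 4.2(a) cannot almost all be Wick series. So there are also extremal Wightman functionals that are not Wick series. We do not know whether any of them has the cluster property. In (ii) the cluster property holds, but the added field grows with $N$.

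**Remark 4.5.** Theorem 2.2 allows truncated functions of every order. The restriction to three points enters only through Proposition 4.3, which concerns two fields acting on the vacuum. To treat the four-point functions of [AGW2, AG1] in the same way, one needs a positive theory that dominates the corresponding states of three fields. We have not constructed one.
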